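\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E^+}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}

\begin{document}

\title[Condensers with touching plates: the optimal range]{Constrained minimum Riesz energy problems for a~generalized condenser: the optimal range of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
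Fuglede and Zorii proved that the constrained minimum $\alpha$-Riesz energy problem for a neutral condenser in $\R^n$ with touching plates is solvable when $0<\alpha\leqslant2$. We continue the scale of kernels $|x-y|^{\alpha-n}$ by $-\log|x-y|$ at $\alpha=n$ and by $-|x-y|^{\alpha-n}$ for $\alpha>n$, and show that their existence theorem holds if and only if $0<\alpha\leqslant n+1$. For $n\leqslant\alpha\leqslant n+1$ nothing need be assumed about the negative plate at infinity, whereas for $n+1<\alpha<n+2$ the theorem fails even when that plate is the exterior of a ball. For every $\alpha>0$ we find the exact set of ratios of negative to positive charge which guarantee solvability. These results are derived from criteria for vector measures with a symmetric, possibly indefinite, interaction matrix. The criteria cover all matrices, except for some indefinite ones when $n+\frac12<\alpha<n+1$.
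\end{abstract}
\maketitle

\section{Introduction}

Our aim is to determine for which orders $\alpha$ the constrained minimum $\alpha$-Riesz energy problem for a condenser with touching plates is solvable. We work in $\R^n$, $n\geqslant2$, with the full scale of kernels
\[
\kappa(x,y):=\begin{cases}|x-y|^{\alpha-n}&\text{if }0<\alpha<n,\\ -\log|x-y|&\text{if }\alpha=n,\\ -|x-y|^{\alpha-n}&\text{if }\alpha>n.\end{cases}
\]
Given finitely many {\it plates\/} $A_i$, {\it external fields\/} $f_i$ and a real symmetric {\it interaction matrix\/} $C=(c_{ij})_{i,j\in I}$, one minimizes
\begin{equation}\label{G}
G(\bmu):=\sum_{i,j\in I}c_{ij}\iint\kappa\,d\mu^i\,d\mu^j+2\sum_{i\in I}\int f_i\,d\mu^i
\end{equation}
over positive measures $\mu^i$ of finite energy which are carried by $A_i$, have prescribed masses $a_i$, and obey {\it constraints\/} $\mu^i\leqslant\xi^i$. For a {\it generalized condenser\/}, $c_{ij}=s_is_j$ with $s_i=\pm1$. Plates of opposite signs are then disjoint, but their closures may meet in a large set. Let $a^+$ and $a^-$ be the total masses on the positive and on the negative plates.

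Fuglede and Zorii \cite[Theorem~7.1]{FZ} proved that a minimizer exists under the following hypotheses. The order satisfies $\alpha\leqslant2<n$, and $a^-=a^+$. The positive plates carry bounded constraints of finite energy. There is one negative plate, which is closed, unconstrained, free of external field, and not $\alpha$-thin at infinity. Their proof uses balayage and the $\alpha$-Green kernel, and so does not reach beyond $\alpha=2$.

We allow any number of negative plates, and show (Theorem~\ref{th-cond}) that a minimizer exists for all such data if and only if
\begin{equation}\label{diagram}
\begin{aligned}
a^-&\leqslant a^+&&\text{when }\ 0<\alpha\leqslant n+1,\\
a^-&<a^+&&\text{when }\ n+1<\alpha\leqslant n+2,\\
a^-&<2^{\,n+2-\alpha}a^+&&\text{when }\ \alpha>n+2.
\end{aligned}
\end{equation}
For $\alpha\geqslant n$ the thinness hypothesis is omitted. Thus {\it the existence theorem of\/ {\rm\cite{FZ}} holds precisely for\/} $0<\alpha\leqslant n+1$. One might have expected the threshold $n+2$, since the energy of neutral measures is strictly positive definite for all $\alpha<n+2$. However, for $n+1<\alpha<n+2$ the theorem already fails for a ball and its complement (Theorem~\ref{th-ball}).

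We obtain (\ref{diagram}) from Theorem~\ref{th-gen}, which gives necessary and sufficient conditions for a general symmetric matrix $C$, so that $G$ need not be convex. One family of indefinite matrices is left undecided; see Remark~\ref{rem-gap}.

The two-plate case of \cite[Theorem~7.1]{FZ} is in \cite{DFHSZ1}. Still for $\alpha\leqslant2$, constraints of infinite energy were treated in \cite{FZ2,Z1} by weakening the concept of energy. All orders $\alpha<n$ are covered in \cite{DFHSZ2} when every plate has a bounded constraint; the logarithmic kernel is allowed there for compact plates. For one measure in an external field and $\alpha<n$, see \cite{DOSW,Z2}. Planar logarithmic vector problems are solved in \cite{BKMW} for semidefinite matrices and strongly confining fields, and in \cite{HK} for positive definite matrices and weakly confining fields, with the energy extended to measures that have no logarithmic moment. For $n+1\leqslant\alpha<n+2$, Fornasier and H\"utter \cite{FH} showed that the neutral energy controls moments of order less than $(\alpha-n)/2$.

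Finite energy, however, requires the moment of order $\alpha-n$. This is the main difficulty, and we meet it by an a priori estimate (Theorem~\ref{th-mom}). It comes from testing the variational inequalities against $|x|^{\alpha-n}$, in the spirit of Maz'ya's method of weighted positivity (see \cite{Ei}). The resulting quadratic form contains a Riesz kernel with the {\it doubled\/} exponent $2(\alpha-n)$, which is conditionally positive definite exactly when $\alpha\leqslant n+1$. For $\alpha<n$ we exclude loss of mass by a limit theorem of Kurokawa and Mizuta \cite{KM}, which was used in the scalar problem in \cite{DOSW}.

\section{Preliminaries}

Write $\beta:=\alpha-n$. Unless stated otherwise, a {\it measure\/} is a bounded positive Borel measure on $\R^n$. We write $\langle\psi,\mu\rangle:=\int\psi\,d\mu$, $\mu(1):=\mu(\R^n)$, and $\varepsilon_x$ for the unit mass at $x$. For a kernel $L$ put $L\mu(x):=\int L(x,y)\,d\mu(y)$ and $L(\mu,\nu):=\langle L\mu,\nu\rangle$. The class $\E$ of measures of {\it finite energy\/} is defined by $\iint|\kappa|\,d\mu\,d\mu<\infty$. For $\beta>0$ it contains the point masses. The letters $c,M$ denote positive constants which may change from line to line.

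\subsection{A modified kernel} Put
\[K(x,y):=\kappa(x,y)+h(x)+h(y),\]
where $h:=0$ if $\beta<0$ and $h(x):=|x|^\beta$ if $\beta>0$. For $\beta=0$ the function $h$ is supplied by the next lemma. Representations of this type go back to \cite{FL,Ch,Ta}.

\begin{lemma}\label{l-rep}
Let $\beta\leqslant1$. There is a $\sigma$-finite measure $\Lambda$ on a family of Borel sets $S\subset\R^n$, bounded sets if $\beta<0$, such that for all $x,y$
\[K(x,y)=\Lambda\{S:\ x,y\in S\},\qquad\Lambda\{S:\ x\in\partial S\}=0.\]
For $\beta=0$ this holds with a continuous $h\geqslant0$ satisfying $h(x)=\log(1+|x|)+O(1)$.
\end{lemma}

\begin{proof}
Let $V(t)$ be the volume common to two unit balls whose centres are at distance $t$. It is Lipschitz and vanishes for $t\geqslant2$. For $\beta<1$ give the balls $B=B(z,r)$ a multiple of the measure $r^{\beta-n-1}\,dz\,dr$, and note that $\int1_B(x)1_B(y)\,dz=r^nV(\rho/r)$, where $\rho:=|x-y|$.

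If $\beta<0$, then $\int_0^\infty V(\rho/r)r^{\beta-1}\,dr=c\rho^\beta$, and we take $S=B$.

If $0<\beta<1$, then $\int_0^\infty[V(0)-V(\rho/r)]r^{\beta-1}\,dr=c\rho^\beta$. After normalization, therefore, $\int|1_B(x)-1_B(y)|\,d\Lambda=2\rho^\beta$. For $\beta=1$ the same formula holds for the half-spaces $B=\{x\cdot e>t\}$, $|e|=1$, with a multiple of $de\,dt$. Let $S$ be whichever of $B$, $B^c$ omits the origin. Then
\begin{equation}\label{2h}\Lambda\{S:\ x\in S\}=2h(x),\end{equation}
and it remains to integrate $2\cdot1_S(x)1_S(y)=1_S(x)+1_S(y)-|1_S(x)-1_S(y)|$.

If $\beta=0$, normalize by $1/V(0)$. Put $\chi_B=1$ and $S=B^c$ if $B\supset B(0,1)$; otherwise put $\chi_B=0$ and $S=B$. Then
\[1_S(x)1_S(y)=\bigl[1_B(x)1_B(y)-\chi_B\bigr]+\chi_B1_{B^c}(x)+\chi_B1_{B^c}(y).\]
Integrate first in $z$, then in $r$. By Frullani's formula the bracket gives
\[\int_0^\infty\Bigl[\frac{V(\rho/r)}{V(0)}-\Bigl(1-\frac1r\Bigr)_+^n\Bigr]\frac{dr}r=-\log\rho+{\rm const}.\]
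The integral $\int\chi_B1_{B^c}(x)\,dz$ vanishes for $r<1$ and is at most $M|x|r^{n-1}$, so the second term gives a finite continuous function of $x$. This proves the representation with a continuous $h$. Since $0\leqslant K(x,0)\leqslant M\int_{|x|/2}^\infty r^{-2}\,dr$, we have $h(x)=\log|x|+O(1)$ at infinity. Adjoining $S=\R^n$ with a large weight makes $h\geqslant0$.
\end{proof}

Thus for $\beta\leqslant1$
\begin{equation}\label{rep}K(\mu,\nu)=\int\mu(S)\,\nu(S)\,d\Lambda(S),\end{equation}
and $K$ is positive semidefinite. For every $\beta$, a measure $\mu$ belongs to $\E$ if and only if $\langle h,\mu\rangle<\infty$ and, when $\beta\leqslant0$, also $K(\mu,\mu)<\infty$. Mutual energies of measures in $\E$ converge absolutely. By (\ref{2h}) and the mean value theorem, respectively,
\begin{align}
0\leqslant K(x,y)&\leqslant2\min\{h(x),h(y)\}&&(0<\beta\leqslant1),\label{K1}\\
|K(x,y)|&\leqslant M\max\{|x|,|y|\}^{\beta-1}\min\{|x|,|y|\}&&(\beta\geqslant1).\label{K2}
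\end{align}
For $0<\beta<2$, the formula $|x|^\beta=c\int(1-\cos x\cdot\zeta)|\zeta|^{-n-\beta}\,d\zeta$ gives
\begin{equation}\label{Four}\kappa(T,T)=c\int|\widehat T(\zeta)|^2|\zeta|^{-n-\beta}\,d\zeta\end{equation}
for compactly supported signed measures $T$ with $T(1)=0$. Taking $T=\mu-\mu(1)\varepsilon_0$ shows that $K$ is positive semidefinite in this range. For $\beta=2$ this is also true, since $K(x,y)=2x\cdot y$.

\subsection{Thinness at infinity} Let $\alpha<n$. The kernel $\kappa$ is then strictly positive definite \cite{L}; let $c_\alpha$ be its capacity. A Borel set $E$ is {\it thin at infinity\/} if
\[\sum_{l\geqslant1}2^{l\beta}c_\alpha\bigl(E\cap\{2^l\leqslant|x|<2^{l+1}\}\bigr)<\infty.\]
For closed sets and $\alpha\leqslant2$ this is the notion used in \cite{FZ}, by Wiener's criterion. Bounded sets are thin, and so are finite unions of thin sets.

\begin{lemma}[{\cite[Theorem~3.3]{KM}}]\label{l-KM}
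For every bounded measure $\mu$ there is a Borel set $E$, thin at infinity, such that $|x|^{n-\alpha}\kappa\mu(x)\to\mu(1)$ as $|x|\to\infty$, $x\notin E$.
\end{lemma}

\subsection{Classes of matrices} For a vector $\bd\geqslant0$ of masses write $|\bd|:=\sum d_j$. A symmetric matrix $C$ is {\it copositive\/} if $\bd^TC\bd\geqslant0$ for all $\bd\geqslant0$. It is {\it strictly copositive\/} if equality forces $\bd=0$; equivalently, $\bd^TC\bd\geqslant c|\bd|^2$. By Diananda's theorem \cite{Di}, a copositive matrix of order at most $4$ is the sum of a positive semidefinite matrix and a matrix with nonnegative entries.

Let $\mathbb L:=\{(t,x)\in\R\times\R^n:\ t\geqslant|x|\}$. We call $C$ {\it Lorentz positive\/} if $\sum c_{jk}\,v_j\cdot v_k>0$ whenever the $v_j\in\mathbb L$ are not all zero; the scalar product is Euclidean. Such a matrix is strictly copositive, and the converse holds for positive semidefinite matrices.

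\section{Minimum $\alpha$-Riesz energy problems with an interaction matrix}

\subsection{Statement of the problem} Fix a finite set $I$, a nonempty subset $J$, a real symmetric matrix $C=(c_{ij})_{i,j\in I}$ and a vector $\ba=(a_i)_{i\in I}$ with $a_i>0$. The plates, constraints and fields are subject to the following requirements.

\begin{itemize}
\item[(D1)] For $i\notin J$, the set $A_i$ is Borel, $\xi^i\in\E$ is carried by $A_i$, and $\xi^i(1)>a_i$. The field $f_i$ is $\xi^i$-measurable, and its negative part is $\xi^i$-integrable.
\item[(D2)] For $j\in J$, the set $A_j$ is closed. Either $\xi^j=\infty$ (no constraint), or $\xi^j$ is a positive Radon measure on $A_j$, possibly of infinite mass and energy. The field $f_j:A_j\to(-\infty,\infty]$ is lower semicontinuous (l.s.c.) and bounded below. There is $\sigma\in\E$ carried by $A_j$ with $\sigma\leqslant\xi^j$, $\sigma(1)>a_j$ and $\langle f_j,\sigma\rangle<\infty$.
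\item[(D3)] If $\alpha<n$ and $j\in J$, then $f_j(x)=o(|x|^{\beta})$ at infinity, and the measure $\sigma$ in (D2) can be chosen to vanish on any prescribed Borel set thin at infinity.
\end{itemize}

Let $\mathfrak A$ consist of all $\bmu=(\mu^i)_{i\in I}$ such that $\mu^i\in\E$ is carried by $A_i$, $\mu^i\leqslant\xi^i$, $\mu^i(1)=a_i$ and $\langle f_i,\mu^i\rangle<\infty$. We always assume $\mathfrak A\ne\varnothing$.

If $\xi^j=\infty$, then the existence of $\sigma$ in (D2) is automatic, and the requirement on $\sigma$ in (D3) says exactly that $A_j$ is not thin at infinity. Indeed, such an $A_j$ keeps positive capacity after removal of a thin set and a large ball.

\begin{problem}\label{pr}
Does the functional (\ref{G}) attain its infimum on $\mathfrak A$?
\end{problem}

\begin{definition}
Given $n,\alpha,C,J,\ba$, we say that Problem~\ref{pr} is {\it always solvable\/} if it has a solution for all data satisfying (D1)--(D3) with $\mathfrak A\ne\varnothing$.
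\end{definition}

\begin{remark}\label{rem-FZ}
The data of \cite[Theorem~7.1]{FZ} satisfy (D1)--(D3) with $J=\{p\}$, where $A_p$ is the negative plate. The fields on the positive plates there are nonnegative, or are potentials of signed measures of finite energy and hence $\xi^i$-integrable. The field $f_p$ vanishes on $A_p$ off a set of capacity zero, and may be replaced by $0$.
\end{remark}

Put
\[b_i:=-\sum_{k\in I}c_{ik}a_k,\qquad J_0:=\{j\in J:\ b_j=0\},\]
and let $C_J$, $C_{J_0}$ be the corresponding principal submatrices. Conditions on $C_{J_0}$ are void if $J_0=\varnothing$. Since the masses are prescribed, on $\mathfrak A$ we have
\begin{equation}\label{GK}
G(\bmu)=\sum_{i,k\in I}c_{ik}K(\mu^i,\mu^k)+2\sum_{i\in I}b_i\langle h,\mu^i\rangle+2\sum_{i\in I}\langle f_i,\mu^i\rangle.
\end{equation}

\subsection{Compactness} If $\alpha<n$, define $\mathfrak A'$ like $\mathfrak A$, but with $\mu^j(1)\leqslant a_j$ for $j\in J$. Formula (\ref{GK}) persists on $\mathfrak A'$, because $h=0$. If $\alpha\geqslant n$, put $\mathfrak A':=\mathfrak A$. In both cases each $\langle f_i,\mu^i\rangle$ is bounded below on $\mathfrak A'$.

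\begin{lemma}\label{l-comp}
Let $\bmu_l\in\mathfrak A'$ and $\sup_l\langle h,\mu_l^j\rangle<\infty$ for $j\in J$. There is $\bmu$, satisfying the conditions of $\mathfrak A'$ on carriers, constraints and masses, such that along a subsequence:
\begin{itemize}
\item[(a)] $\mu^i_l\to\mu^i$ vaguely, and weakly if $\alpha\geqslant n$;
\item[(b)] $\langle f_i,\mu^i\rangle\leqslant\liminf\langle f_i,\mu_l^i\rangle$ and $\langle h,\mu^i\rangle\leqslant\liminf\langle h,\mu_l^i\rangle$ for all $i$, and $\langle h,\mu^i_l\rangle\to\langle h,\mu^i\rangle$ for $i\notin J$;
\item[(c)] if $\beta\leqslant1$, then $\mu_l^i(S)\to\mu^i(S)$ for $\Lambda$-almost all $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\notin J$, let the densities $d\mu_l^i/d\xi^i\in[0,1]$ converge weak$^*$ in $L^\infty(\xi^i)$. All assertions follow by testing against $1_S$, $h$, $\min\{f_i,N\}$ and bounded continuous functions, and letting $N\to\infty$.

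For $j\in J$ take a vague limit. It is carried by $A_j$ and is at most $\xi^j$. If $\alpha\geqslant n$, then $h\to\infty$ at infinity, so the sequence is tight and converges weakly; this gives (b). If $\alpha<n$, then for each $\delta>0$ the l.s.c.\ function $f_j+\delta$ has a continuous minorant of compact support, so (b) holds up to an error $\delta a_j$. Finally, $\mu^j(\partial S)=0$ for almost all $S$ by Lemma~\ref{l-rep} and Fubini's theorem, which gives (c).
\end{proof}

\section{Relations between potentials and moments}

In this section $C$ denotes a strictly copositive matrix of order $m$.

\begin{theorem}\label{th-mom}
Let $0\leqslant\beta\leqslant1$. If $\frac12<\beta<1$, assume that $C$ is positive semidefinite or $m\leqslant4$. If $\beta=1$, assume that $C$ is Lorentz positive. Suppose that $\lambda^1,\dots,\lambda^m,\eta\in\E$ have masses at most $N$, that $\langle h,\eta\rangle\leqslant N$, and that for every $j$
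\begin{equation}\label{sub}
\sum_kc_{jk}K\lambda^k\leqslant K\eta+N\quad\lambda^j\text{-a.e.}
\end{equation}
Then $\sum_j\langle h,\lambda^j\rangle\leqslant M$, where $M$ depends only on $n,\alpha,C,N$.
\end{theorem}

\subsection{Proof for $0<\beta\leqslant1$} Put $K_*(x,y):=|x|^{2\beta}+|y|^{2\beta}-|x-y|^{2\beta}$. Expanding the square verifies the identity
\begin{equation}\label{ident}
\bigl(h(x)+h(y)\bigr)K(x,y)=h(x)h(y)+\tfrac12K(x,y)^2+\tfrac12K_*(x,y).
\end{equation}
As $2\beta\leqslant2$, the kernel $K_*$ is positive semidefinite, whence $|K_*(x,y)|\leqslant2h(x)h(y)$. Together with (\ref{K1}), this shows that every term of (\ref{ident}) is $\lambda^j\otimes\lambda^k$-integrable.

Write $p_j:=\langle h,\lambda^j\rangle$. By (\ref{K1}), $K\eta\leqslant2N$. Integrate (\ref{sub}) against $h\,d\lambda^j$, sum over $j$, and symmetrize. The term with $K^2$ may be discarded, since by copositivity
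\[\sum c_{jk}K^2(\lambda^j,\lambda^k)=\iint\sum c_{jk}\lambda^j(S\cap S')\lambda^k(S\cap S')\,d\Lambda(S)\,d\Lambda(S')\geqslant0.\]
We obtain
\begin{equation}\label{key}
\sum_{j,k}c_{jk}\bigl[p_jp_k+\tfrac12K_*(\lambda^j,\lambda^k)\bigr]\leqslant6N|\mathbf p|.
\end{equation}
It suffices to bound the left side below by $c|\mathbf p|^2$.

If $\beta\leqslant\frac12$, then (\ref{rep}) applies to $K_*$, so $\sum c_{jk}K_*(\lambda^j,\lambda^k)\geqslant0$ by copositivity. The same inequality holds if $C$ is positive semidefinite, because the matrix $(K_*(\lambda^j,\lambda^k))$ is so as well. In both cases strict copositivity finishes the proof.

If $m\leqslant4$, apply Diananda's theorem to $C$ minus a small multiple of the identity. It shows that $C$ dominates a positive definite matrix entrywise. Since $K\geqslant0$, (\ref{sub}) holds for that matrix too, and we are in the preceding case.

If $\beta=1$, then $K_*(x,y)=2x\cdot y$. The left side of (\ref{key}) is then $\sum c_{jk}w_j\cdot w_k$, where
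\begin{equation}\label{w}w_j:=\int(|x|,x)\,d\lambda^j(x)\in\mathbb L.\end{equation}
By Lorentz positivity and compactness it is at least $c|\mathbf p|^2$.\qed

\subsection{Proof for $\beta=0$} Here $K\eta$ may be unbounded, and we argue differently. Fix $c_0>0$ with $\bd^TC\bd\geqslant c_0|\bd|^2$ for $\bd\geqslant0$, and put $c_1:=\max|c_{jk}|$.

\begin{lemma}\label{l-Kac}
Let $\Delta$ be a positive definite symmetric matrix on a finite set $X$, with nonpositive off-diagonal entries, such that $g:=\Delta^{-1}$ has positive entries. Let $\nu^1,\dots,\nu^m$ and $\theta\ne0$ be measures on $X$ with $\sum_kc_{jk}g\nu^k\leqslant g\theta$ $\nu^j$-a.e.\ for each $j$. Then $\sum_jg\nu^j\leqslant(2/c_0)\,g\theta$ on $X$.
\end{lemma}

\begin{proof}
Put $u:=g\theta>0$. The matrix $(-\Delta_{xy}u_y/u_x)$ has nonnegative off-diagonal entries and nonpositive row sums. It generates a killed Markov chain in continuous time, with Green matrix $\tilde g_{xy}=g_{xy}u_y/u_x$. Start the chain at $o\in X$, and let $t_x$ be the total time spent at $x$. Kac's moment formula (see \cite{FP}) states that
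\[\mathsf E\,t_x=\tilde g_{ox},\qquad\mathsf E\,t_xt_y=\tilde g_{ox}\tilde g_{xy}+\tilde g_{oy}\tilde g_{yx}.\]
For $Z_j:=\sum_xt_x\nu^j_x/u_x\geqslant0$ this gives $\mathsf EZ_j=g\nu^j(o)/u_o$ and
\[c_0(\mathsf E|Z|)^2\leqslant\mathsf E\,Z^TCZ=\frac2{u_o}\sum_j\sum_x\nu_x^j\,\frac{g_{ox}}{u_x}\sum_kc_{jk}g\nu^k(x)\leqslant2\,\mathsf E|Z|.\]
Hence $\mathsf E|Z|\leqslant2/c_0$, which is the assertion at $o$.
\end{proof}

We reduce the theorem to this lemma by averaging over dyadic grids (compare \cite{GJ}). By stereographic projection, identify $\R^n\cup\{\infty\}$ with a sphere of diameter $1$ in $\R^{n+1}$. The chordal distance is $\rho(x,y)=|x-y|(1+|x|^2)^{-1/2}(1+|y|^2)^{-1/2}$. The kernel $H:=\log(2\sqrt{n+1}/\rho)$ therefore satisfies
\[H(x,y)=K(x,y)+O(1),\qquad H(\infty,y)=h(y)+O(1).\]

Translate the dyadic grid of $\R^{n+1}$ by a vector uniformly distributed in $[0,1)^{n+1}$. Form a tree whose root is the sphere and whose other vertices are the cubes of generations $1,\dots,L$ meeting it. Join each cube to its parent, and the root to the ground, by a resistance $\log2$. The Laplacian of this network satisfies the hypotheses of Lemma~\ref{l-Kac}. Its Green matrix $g_L$ is $\log2$ times the number of common ancestors, each vertex counting as its own ancestor. In particular, positive constants are potentials of masses at the root. Identify each point with its cube of generation $L$.

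Two points share a cube of generation $l$ only if $\rho\leqslant2^{-l}\sqrt{n+1}$, and they fail to do so with probability at most $(n+1)2^l\rho$. Summing over $l$, we get for $x\ne y$
\begin{equation}\label{grid}g_L\leqslant H,\qquad\lim_{L\to\infty}\mathsf E\,(H-g_L)\leqslant M_0,\end{equation}
where $M_0$ depends only on $n$.

Put $\lambda:=\sum\lambda^j$ and $\mu:=\lambda+\eta$. Then $H\mu$ is finite $\lambda$-a.e.\ and at $\infty$. Fix $\delta>0$. Call a point $x$ with $H\mu(x)<\infty$ {\it bad\/} if $(H-g_L)\mu(x)>M_0\mu(1)/\delta$. By (\ref{grid}) and Markov's inequality,
\[\limsup_{L\to\infty}\,\mathsf P(x\text{ is bad})\leqslant\delta.\]
Let $\tau$ be the restriction of $\lambda$ to the bad set, and $\nu^j$ that of $\lambda^j$ to its complement. Almost everywhere on the complement, the $K$- and $g_L$-potentials of $\eta$ and of each $\lambda^k$ differ by at most a constant $M_\delta$ depending only on $n,C,N,\delta$. So (\ref{sub}) yields, with a larger $M_\delta$,
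\[\sum_kc_{jk}g_L\nu^k\leqslant g_L\eta+c_1g_L\tau+M_\delta\quad\nu^j\text{-a.e.}\]
Apply Lemma~\ref{l-Kac} at the cube containing $\infty$. As $g_L\eta(\infty)\leqslant H\eta(\infty)\leqslant M$, we get
\[g_L\lambda(\infty)\leqslant M_\delta+(1+2c_1/c_0)\,H\tau(\infty).\]
Take expectations and let $L\to\infty$. By (\ref{grid}) and the reverse Fatou lemma,
\[H\lambda(\infty)-M_0\lambda(1)\leqslant M_\delta+(1+2c_1/c_0)\,\delta\,H\lambda(\infty).\]
Choosing $\delta$ with $(1+2c_1/c_0)\delta=\frac12$ bounds $H\lambda(\infty)$, and hence $\langle h,\lambda\rangle$.\qed

\section{Main results}

\subsection{Generalized condensers} Let $c_{ij}=s_is_j$, let $J$ index the negative plates, and let $I\setminus J$ index the positive ones.

\begin{theorem}\label{th-cond}
Problem~{\rm\ref{pr}} is always solvable if and only if\/ {\rm(\ref{diagram})} holds. When {\rm(\ref{diagram})} fails, there are unsolvable data with oppositely charged plates disjoint. In particular, for $a^-=a^+$ the problem is always solvable if and only if\/ $0<\alpha\leqslant n+1$.
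\end{theorem}

By Remark~\ref{rem-FZ}, this contains the existence assertion of \cite[Theorem~7.1]{FZ}. The next theorem shows that the failure for $\alpha>n+1$ is not caused by thin plates or by external fields.

\begin{theorem}\label{th-ball}
Let $\alpha>n+1$. There is a domain $D\ni0$ such that Problem~{\rm\ref{pr}} has no solution for the condenser $(D,D^c)$ with $\ba=(1,1)$, $f_1=f_2=0$, $\xi^1=2\varepsilon_0$ and $\xi^2=\infty$. The set $D^c$ contains a half-space, and $D$ is a ball if $\alpha\ne n+2$.
\end{theorem}

\subsection{An extension to arbitrary interaction matrices} Two further conditions are needed. The first says that any portion of charge taken from the plates $A_j$, $j\in J$, is attracted by the rest:
\begin{equation}\label{B}
\bd^TC(\ba-\bd)<0\quad\text{whenever }0\leqslant\bd\leqslant\ba,\ \ \bd\ne0,\ \ d_i=0\text{ for }i\notin J.
\end{equation}
For the second, let $\beta>0$, and let $\mathfrak N$ consist of all $\bnu=(\nu^j)_{j\in J}$ with $\nu^j\in\E$ and $\nu^j(1)=a_j$. If the remaining charges sit at the origin, then by (\ref{GK}) the energy equals
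\[\Phi(\bnu):=\sum_{j,k\in J}c_{jk}K(\nu^j,\nu^k)+2\sum_{j\in J}b_j\langle h,\nu^j\rangle.\]
The second condition is that, for some $c>0$,
\begin{equation}\label{Co}\Phi(\bnu)\geqslant c\sum_{j\in J}\langle h,\nu^j\rangle\quad\text{for all }\bnu\in\mathfrak N.\end{equation}

\begin{theorem}\label{th-gen}
Problem~{\rm\ref{pr}} is always solvable if and only if:
\begin{itemize}
\item[(i)] for $0<\alpha\leqslant n$: \ $C_J$ is strictly copositive and $b_j\geqslant0$ for all $j\in J$;
\item[(ii)] for $n<\alpha\leqslant n+\frac12$: \ {\rm(\ref{B})} holds;
\item[(iii)] for $\alpha=n+1$: \ {\rm(\ref{B})} holds and $C_{J_0}$ is Lorentz positive;
\item[(iv)] for $\alpha>n+1$: \ {\rm(\ref{Co})} holds.
\end{itemize}
For $n+\frac12<\alpha<n+1$, condition {\rm(\ref{B})} is necessary. It is also sufficient if $C_{J_0}$ is positive semidefinite or ${\rm Card}\,J_0\leqslant4$.
\end{theorem}

For $\bd$ as in (\ref{B}) and a unit vector $e$, the choice $\nu^j=(a_j-d_j)\varepsilon_0+d_j\varepsilon_e$ gives
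\begin{equation}\label{two}\Phi(\bnu)=2q(\bd),\qquad q(\bd):=\bd^TC\bd+\sum_{i\in I}b_id_i=-\bd^TC(\ba-\bd).\end{equation}
Hence (\ref{Co}) forces $b_j>0$ for all $j\in J$. Conversely, if $C_J$ is positive semidefinite and $\alpha\leqslant n+2$, then the first sum in $\Phi$ is nonnegative, so these inequalities are equivalent to (\ref{Co}).

\begin{remark}\label{rem-gap}
Theorem~\ref{th-gen} leaves one case undecided: $n+\frac12<\alpha<n+1$, with (\ref{B}) satisfied and $C_{J_0}$ indefinite of order at least $5$. We do not know the criterion there. This case does not arise for condensers.
\end{remark}

\section{Proof of Theorem~\ref{th-ball}}

Necessarily $\mu^1=\varepsilon_0$, so $G(\bmu)=K(\mu^2,\mu^2)$. We must find $D$ such that
\begin{equation}\label{scal}\inf\bigl\{K(\mu,\mu):\ \mu\in\E\text{ carried by }D^c,\ \mu(1)=1\bigr\}\end{equation}
is not attained.

If $\beta>2$, take $D=B(0,1)$ and $\mu=(1-R^{-1})\varepsilon_{-e}+R^{-1}\varepsilon_{Re}$ with $|e|=1$. Then $K(\mu,\mu)=2R^{\beta-2}(1-\beta+o(1))\to-\infty$ as $R\to\infty$.

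If $\beta=2$, take $D=\{x_1<e^{-|x_2|}\}$. Then $K(\mu,\mu)=2|\int x\,d\mu|^2>0$ for every competitor, while equal masses at $(e^{-R},\pm R,0,\dots,0)$ show that the infimum is $0$.

From now on let $1<\beta<2$ and $B:=B(0,1)$. For $z\in B$ put
\[F(z):=\sup\,\bigl[-\kappa(\nu,\nu)\bigr],\]
the supremum being over signed measures $\nu$ on $\overline B$ with $\nu(1)=1$ which are positive off $\{z\}$.

{\it Step\/} 1: {\it $F$ is finite and nonconstant.} Let $\gamma$ be the uniform unit measure on $\partial B$. The function $-\kappa\gamma$ is radial and strictly convex; let $F_0$ be its value on $\partial B$. Then $v:=F_0+\kappa\gamma$ is positive in $B$, zero on $\partial B$, and Lipschitz on $\overline B$. With $T:=\nu-\gamma$ we have
\begin{equation}\label{Fexp}-\kappa(\nu,\nu)=F_0-2\langle v,\nu\rangle-\kappa(T,T).\end{equation}
Taking $T=t(\gamma-\varepsilon_0)$ with small $t>0$ gives $F(0)>F_0$.

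Now let $\delta:=1-|z|$. Fix $\chi\in C_0^\infty(B(0,\frac12))$ with $0\leqslant\chi\leqslant1=\chi(0)$, and put $\varphi(x):=v(x)\chi((x-z)/\delta)$. On $B(z,\delta/2)$ the derivatives of $v$ of order $k\geqslant0$ are $O(\delta^{1-k})$. By scaling, $\int|\widehat\varphi|^2|\zeta|^{n+\beta}\,d\zeta\leqslant M\delta^{2-\beta}$. The function $v-\varphi$ is nonnegative on $\overline B$ and vanishes at $z$, and $\langle\varphi,\gamma\rangle=0$. So by (\ref{Four}) and the Cauchy--Schwarz inequality,
\[-\langle v,\nu\rangle\leqslant-\langle\varphi,T\rangle\leqslant M\delta^{1-\beta/2}\kappa(T,T)^{1/2}.\]
Now (\ref{Fexp}) gives $F(z)\leqslant F_0+M\delta^{2-\beta}$. Thus $F$ is finite, and $F(z)<F(0)$ near $\partial B$.

{\it Step\/} 2: {\it $F$ is locally Lipschitz.} By convexity, $\overline B-z'\subset t(\overline B-z)$ for $t:=1+|z-z'|/(1-|z|)$. Translating and dilating $\nu$ gives $F(z')\leqslant t^\beta F(z)$, and $z,z'$ may be interchanged.

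By these two steps and Rademacher's theorem, there is $z\in B$ at which $F$ is differentiable and $\nabla F(z)\ne0$. Let $D$ be the ball
\[D:=\bigl\{x:\ (1-|z|^2)|x|^2<1+2x\cdot z\bigr\}.\]
It contains $0$, and the inversion $x\mapsto z+x/|x|^2$ maps $D^c$ onto $\overline B\setminus\{z\}$.

{\it Step\/} 3: {\it for this $D$, {\rm(\ref{scal})} is not attained.} To $\mu\in\E$ carried by $D^c$ assign the image $\mu^*$ of $h\,d\mu$ under the inversion. This is a bijection onto the bounded positive measures on $\overline B\setminus\{z\}$. Put $\nu:=\mu^*+(1-\mu^*(1))\varepsilon_z$. The inversion divides $|x-y|$ by $|x||y|$, so
\[-\kappa(\nu,\nu)=-\kappa(\mu,\mu)+2\bigl(1-\langle h,\mu\rangle\bigr)\mu(1)=2\mu(1)-K(\mu,\mu).\]
Therefore $F(z)=\sup_\mu[2\mu(1)-K(\mu,\mu)]$, which is the reciprocal of (\ref{scal}).

Suppose that (\ref{scal}) is attained. Then a multiple $\mu$ of the minimizer attains the last supremum. Adding small point masses shows that $K\mu\geqslant1$ on $D^c$. Since $\beta<2$, (\ref{K2}) gives $|K(x,y)|\leqslant M|x|^{\beta-1}|y|$. By dominated convergence, for every unit vector $e$,
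\[0\leqslant\lim_{R\to\infty}R^{1-\beta}K\mu(Re)=\beta\,e\cdot\int y\,d\mu(y).\]
Hence $\int y\,d\mu=0$. But the gradient at $z$ of the $C^1$ function $z'\mapsto\int|y-z'|^\beta\,d\mu^*(y)$ equals $-\beta\int y\,d\mu$. Moving the atom of $\nu$ from $z$ to $z'$ thus changes $\kappa(\nu,\nu)$ by $o(|z'-z|)$, and produces a competitor for $F(z')$. So $F(z')\geqslant F(z)-o(|z'-z|)$, which contradicts $\nabla F(z)\ne0$.\qed

\section{Proofs of Theorems~\ref{th-gen} and~\ref{th-cond}}

\subsection{Sufficiency for $\alpha\leqslant n+1$} Assume the conditions in (i) if $\beta\leqslant0$, and (\ref{B}) if $0<\beta\leqslant1$. In the latter case, testing (\ref{B}) with small multiples of coordinate vectors gives $b_j\geqslant0$ for $j\in J$. Testing it with vectors supported by $J_0$ shows that $C_{J_0}$ is strictly copositive.

\begin{lemma}\label{l-lsc}
On $\mathfrak A'$ we have
\begin{equation}\label{coer}G(\bmu)\geqslant c\sum_{j\in J}K(\mu^j,\mu^j)+c\sum_{j\in J\setminus J_0}\langle h,\mu^j\rangle-M.\end{equation}
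If, in Lemma~{\rm\ref{l-comp}}, $G(\bmu_l)$ is bounded above, then $\bmu\in\mathfrak A'$ and $G(\bmu)\leqslant\liminf G(\bmu_l)$ along the subsequence.
\end{lemma}

\begin{proof}
For $0\leqslant\bm\leqslant\ba$ write $\bm=\bm'+\bm''$, with $\bm'$ supported by $J$ and $\bm''$ by $I\setminus J$. Put $\xi:=\sum_{i\notin J}\xi^i$.

Let $\beta\leqslant0$. By (\ref{rep}), the first sum in (\ref{GK}) is the $\Lambda$-integral of $\bm^TC\bm$ at $\bm=\bmu(S)$. Strict copositivity of $C_J$ gives
\[\bm^TC\bm\geqslant c|\bm'|^2-M|\bm''|^2.\]
Here $|\bm''|^2\leqslant\xi(S)^2$, whose integral is $K(\xi,\xi)<\infty$.

Let $\beta>0$. By (\ref{2h}) and (\ref{rep}), the first two sums in (\ref{GK}) add up to $\int q(\bmu(S))\,d\Lambda$. With $s:=\sum_{j\in J\setminus J_0}m_j$, we have $q(\bm')\geqslant c|\bm'|^2-Ms^2+cs$. Hence $q(\bm')\geqslant c(|\bm'|^2+s)$ for small $\bm'$, and then for all $\bm'$ by (\ref{B}) and compactness. Thus
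\[q(\bm)\geqslant c(|\bm'|^2+s)-M|\bm''|.\]
Here $|\bm''|\leqslant\xi(S)$, whose integral is $2\langle h,\xi\rangle<\infty$.

In both cases (\ref{coer}) follows. Moreover, the integrand has a fixed integrable minorant, so its integral is l.s.c.\ by Lemma~\ref{l-comp}(c) and Fatou's lemma. The other terms of (\ref{GK}) are bounded below, and are l.s.c.\ by Lemma~\ref{l-comp}(b). By (\ref{coer}) and Fatou's lemma, $K(\mu^j,\mu^j)<\infty$. The lemma follows.
\end{proof}

{\it The case $\alpha<n$.} By Lemmas~\ref{l-comp} and~\ref{l-lsc}, $G$ has a minimizer $\bla$ on $\mathfrak A'$. Its masses form a vector $\ba-\bd$, where $\bd\geqslant0$ is supported by $J$. It suffices to show that $\bd=0$.

Otherwise $\bd^TC(\ba-\bd)=-q(\bd)<0$, so some $j\in J$ has $d_j>0$ and $\sum_ic_{ji}\lambda^i(1)<0$. By Lemma~\ref{l-KM} and (D3), the function $W:=\sum_ic_{ji}\kappa\lambda^i+f_j$ is negative on $A_j\setminus E$, for some $E$ thin at infinity. Take $\sigma$ as in (D3) with $\sigma(E)=0$, and put $\tau:=(\sigma-\lambda^j)^+\ne0$. For small $t>0$, replacing $\lambda^j$ by $\lambda^j+t\tau$ keeps us in $\mathfrak A'$. It changes $G$ by $2t\langle W,\tau\rangle+O(t^2)<0$, a contradiction.

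{\it The case $n\leqslant\alpha\leqslant n+1$.} For $0<\epsilon\leqslant1$ put $G_\epsilon(\bmu):=G(\bmu)+2\epsilon\sum_{j\in J}\langle h,\mu^j\rangle$. By Lemmas~\ref{l-comp} and~\ref{l-lsc}, $G_\epsilon$ has a minimizer $\bla=\bla_\epsilon$ on $\mathfrak A$. Since $G(\bla_\epsilon)\leqslant G_\epsilon(\bmu)$ for every $\bmu\in\mathfrak A$, we have $G(\bla_\epsilon)\to\inf_{\mathfrak A}G$ as $\epsilon\to0$. By (\ref{coer}) and (D1), uniformly in $\epsilon$,
\begin{equation}\label{unif}K(\lambda^i,\lambda^i)\leqslant M\quad(i\in I),\qquad\langle h,\lambda^i\rangle\leqslant M\quad(i\notin J_0).\end{equation}

Fix $j\in J_0$ and $\sigma$ as in (D2). Put $W:=\sum_ic_{ji}K\lambda^i+\epsilon h+f_j$ and $\tau:=(\sigma-\lambda^j)^+$. Then $\tau(1)\geqslant\sigma(1)-a_j>0$. Also $\langle|W|,\tau\rangle\leqslant\langle|W|,\sigma\rangle\leqslant M$, by (\ref{unif}) and the Cauchy--Schwarz inequality. If $\lambda^j(E)>0$, then the variation
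\[\lambda^j+t\Bigl(\frac\tau{\tau(1)}-\frac{\lambda^j|_E}{\lambda^j(E)}\Bigr)\]
is admissible for small $t>0$. By minimality, the $\lambda^j$-mean of $W$ over $E$ is at most $\langle W,\tau\rangle/\tau(1)$. Hence $W\leqslant M$ $\lambda^j$-a.e.

As $\epsilon h+f_j$ is bounded below, (\ref{sub}) holds for the matrix $C_{J_0}$, with $\eta:=\max|c_{ik}|\sum_{i\notin J_0}\lambda^i$ and with $N$ independent of $\epsilon$. By (\ref{unif}) and the assumptions on $C_{J_0}$, Theorem~\ref{th-mom} applies. It bounds $\langle h,\lambda^j_\epsilon\rangle$, $j\in J_0$, uniformly in $\epsilon$. Lemmas~\ref{l-comp} and~\ref{l-lsc}, applied along a sequence $\epsilon\to0$, now give a solution.

\subsection{Sufficiency for $\alpha>n+1$}\label{s-large} Assume (\ref{Co}), and put $p:=\sum_{j\in J}\langle h,\mu^j\rangle$. By (\ref{GK}), (\ref{K2}) and H\"older's inequality,
\[G(\bmu)\geqslant cp-M\bigl(1+p^{1/\beta}+p^{1-1/\beta}\bigr).\]
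So Lemma~\ref{l-comp} applies to a minimizing sequence. By (\ref{K2}), the integrals $\iint|K|^r\,d\mu_l^i\,d\mu_l^k$ are bounded for some $r>1$. Since $K$ is continuous, weak convergence gives $K(\mu_l^i,\mu_l^k)\to K(\mu^i,\mu^k)$. The other terms of (\ref{GK}) are l.s.c., because $b_j>0$ for $j\in J$. Hence the limit is a solution.

\subsection{Necessity of $b_j\geqslant0$ for $\alpha\geqslant n$}\label{s-b} Let $\Pi^\pm:=\{\pm x_1\geqslant3\}$ and $e_1:=(1,0,\dots,0)$. Take zero fields, $A_j=\Pi^+$ and $\xi^j=\infty$ for $j\in J$, and $A_i=\overline B(0,2)$ for $i\notin J$. Suppose that $b_j<0$ for some $j\in J$, and choose $t\in(0,a_j)$ with $b_j+tc_{jj}<0$. Start from a compactly supported $\bmu\in\mathfrak A$, and translate a part of $\mu^j$ of mass $t$ by $Re_1$. The resulting value of $G$ is $2t(b_j+tc_{jj})h(Re_1)(1+o(1))$, which tends to $-\infty$ as $R\to\infty$.

\subsection{Necessity for $\alpha\leqslant n$}\label{s-sing} Let $\bd$ be a nonzero vector, to be chosen, with $0\leqslant\bd\leqslant\ba$ and with support $J'\subset J$. For $i\in J'$, $i\in J\setminus J'$ and $i\notin J$, respectively, let $A_i$ be $\Pi^+$, $\Pi^-$ and $\overline B(0,2)$, and let $B_i$ be the closed unit ball centred at $4e_1$, $-4e_1$ and $0$. If $\alpha=n$, intersect all plates with $\overline B(0,6)$. Let $\omega_i$ be normalized Lebesgue measure on $B_i$.

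For $j\in J'$ put $\xi^j=\infty$. For $i\notin J'$ let $\xi^i$ be the multiple of Lebesgue measure on $A_i$ with $\xi^i|_{B_i}=a_i\omega_i$, and put $f_i:=-L1_{B_i}$. These choices respect (D3). Indeed, $c_\alpha(E)\geqslant c\,{\rm vol}(E)^{1-\alpha/n}$, so a half-space keeps infinite volume after removal of a thin set.

On $\bigcup_{i\notin J'}A_i$, all potentials $\kappa\mu^k$ with $\bmu\in\mathfrak A$ are bounded by a constant independent of the fields. Put $t:=\sum_{i\notin J'}\mu^i(A_i\setminus B_i)$. Replacing every $\mu^i$, $i\notin J'$, by $a_i\omega_i$ is a change of total variation $2t$. It alters the energy by at most $Mt$ and lowers the field term by $2Lt$. For large $L$, every solution therefore has $\mu^i=a_i\omega_i$ for $i\notin J'$, and we restrict $G$ to such $\bmu$.

Put $\pi^i:=(a_i-d_i)\omega_i$ and $U_j:=\sum_ic_{ji}\kappa\pi^i$, which is continuous and bounded on $A_j$. Then
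\begin{equation}\label{frozen}
G(\bmu)=\sum_{j,k\in J'}c_{jk}\,\kappa(\mu^j-\pi^j,\mu^k-\pi^k)+2\sum_{j\in J'}\langle U_j+f_j,\mu^j\rangle+{\rm const}.
\end{equation}
We test with $\mu^j=\pi^j+d_j\tau$, where $\tau$ is normalized Lebesgue measure on a ball. The first sum in (\ref{frozen}) is then $\bd^TC\bd\;\kappa(\tau,\tau)$.

{\it Suppose that $C_J$ is not copositive.} Choose $\bd$ with $\bd^TC\bd<0$, and $f_j=0$ for $j\in J'$. Shrinking the ball to the point $4e_1$ gives $G\to-\infty$.

{\it Suppose that $C_J$ is copositive, but not strictly.} Choose $\bd$ with $\bd^TC\bd=0$, scaled so that $d_{j_0}=a_{j_0}$ for some $j_0$. It is a local minimum of the quadratic form on $\R^{J'}$. So $C_{J'}$ is positive semidefinite and $C_{J'}\bd=0$. Since $\mu^j-\pi^j$ has mass $d_j$, we may replace $\kappa$ by $K$ in the first sum of (\ref{frozen}), and this sum is nonnegative.

For $j\in J'$ put $f_j:=-U_j-L'+\delta_{jj_0}|x-4e_1|$ on $B_j$, and $f_j:=0$ elsewhere. For large $L'$ these fields are l.s.c.\ and $U_j+f_j\geqslant-L'$. For $j=j_0$ the inequality is strict except at $4e_1$. Shrinking the ball to that point shows that the infimum of (\ref{frozen}) is ${\rm const}-2L'\sum_{j\in J'}a_j$. It is not attained, since measures of finite energy have no atoms.

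{\it Suppose that $C_J$ is strictly copositive and $b_j<0$ for some $j\in J$.} By Section~\ref{s-b} we may assume $\alpha<n$. Take $J'=\{j\}$, with $d_j$ so small that $b_j+c_{jj}d_j<0$. Then $U_j>0$ near infinity. Put $f_j:=-U_j$ on $B_j$ and $f_j:=\max\{-U_j,0\}$ elsewhere. This field is l.s.c.\ and has compact support. Both sums in (\ref{frozen}) are nonnegative, and both tend to $0$ for the balls $B(3Re_1,R)$ as $R\to\infty$. But the first never vanishes, since $c_{jj}>0$ and $\mu^j\ne\pi^j$. This completes the proof of (i).

\subsection{Necessity for $\alpha>n$} Assume that the problem is always solvable. For $i\notin J$ take $A_i=\{0\}$, $\xi^i=2a_i\varepsilon_0$ and $f_i=0$. For $j\in J$ take $\xi^j=\infty$. Then $G$ is $\Phi$ plus the field term.

{\it Step\/} 1: {\it $\Phi(\bnu)>0$ unless all $\nu^j$ are concentrated at $0$.} Take $A_j=\R^n$ for $j\in J$. Dilation by $R$ multiplies $\Phi$ by $R^\beta$, so solvability for zero fields gives $\Phi\geqslant0$.

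Suppose that $\Phi(\bnu)=0$ for some $\bnu$ not concentrated at $0$. Form $\bnu_t\in\mathfrak N$ by multiplying each $\nu^j$ by $t$ off the origin and adjusting the atom at $0$. This is possible for $0\leqslant t\leqslant t_0$, where $t_0\geqslant1$ and some component $\nu^{j_0}_{t_0}$ has no atom at $0$. Now $\Phi(\bnu_t)$ is a polynomial of degree at most two, nonnegative on $[0,t_0]$ and zero at $0$ and $1$. If $t_0>1$, it vanishes identically. In either case $\Phi(\bnu_{t_0})=0$.

Take $f_{j_0}(x)=(1+|x|)^{-1}$ and all other fields zero. Then $G>0$ on $\mathfrak A$, whereas $G\to0$ along large dilations of $\bnu_{t_0}$. This contradicts solvability. By (\ref{two}), Step~1 proves (\ref{B}) for all $\alpha>n$.

{\it Step\/} 2: {\it if $\beta>1$, then {\rm(\ref{Co})} holds.} Suppose that $b_j=0$ for some $j\in J$. Then $c_{jj}>0$ by (\ref{B}). Take zero fields, $A_j=D^c$ with $D$ from Theorem~\ref{th-ball}, and all other plates equal to $\{0\}$. Then $G=c_{jj}K(\mu^j,\mu^j)$ has no minimizer. Hence $b_j>0$ for all $j\in J$.

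If (\ref{Co}) fails, then after dilation there are $\bnu_l\in\mathfrak N$ with $\sum_j\langle h,\nu_l^j\rangle=1$ and $\Phi(\bnu_l)\to0$. We may assume that $\bnu_l\to\bnu\in\mathfrak N$ weakly and $\langle h,\nu_l^j\rangle\to p_j\geqslant\langle h,\nu^j\rangle$. The $K$-energies converge, as in Section~\ref{s-large}. So
\[0=\Phi(\bnu)+2\sum_{j\in J}b_j\bigl(p_j-\langle h,\nu^j\rangle\bigr).\]
By Step~1 this forces all $p_j=0$, although their sum is $1$.

{\it Step\/} 3: {\it if $\beta=1$, then $C_{J_0}$ is Lorentz positive.} In this step indices run over $J_0$, and all other plates are $\{0\}$, with zero field. Suppose that the minimum $\theta$ of $\sum c_{jk}v_j\cdot v_k$, over $v_j\in\mathbb L$ with $\sum|v_j|^2=1$, is nonpositive. Let $(v_j)$ attain it. Let $F_k$ be the face of $\mathbb L$ containing $v_k$ in its relative interior; it is $\{0\}$, a ray, or $\mathbb L$. Varying $v_k$ within $F_k$ gives
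\begin{equation}\label{Lag}\sum_jc_{jk}\,v_j\cdot w=\theta\,v_k\cdot w\leqslant0\quad\text{for all }w\in F_k.\end{equation}
Put $A_k:=\{0\}\cup\{x:\ |x|\geqslant1,\ (|x|,x)\in F_k\}$. Let $f_k:=\delta>0$ at the origin and $f_k:=0$ elsewhere on $A_k$.

Let $\bla$ be a solution. By (\ref{B}), $C_{J_0}$ is strictly copositive. Comparison with the measures concentrated at $0$ and (\ref{rep}) therefore give $K(\lambda^k,\lambda^k)\leqslant M\delta$. On the other hand, $K\geqslant0$, and $K(x,y)\geqslant1$ if $|x|,|y|\geqslant1$ and the angle between $x$ and $y$ is at most $\pi/3$. Covering $\R^n$ by finitely many narrow cones, we get $\lambda^k(A_k\setminus\{0\})^2\leqslant M\delta$. For small $\delta$, every $\lambda^k$ thus has an atom at $0$.

Moving a little of this atom to a point $x$ gives $\sum_kc_{jk}K\lambda^k(x)\geqslant\delta$ on $A_j\setminus\{0\}$. Let $x=Re$, where $|e|=1$ and $(1,e)\in F_j$, and let $R\to\infty$. Since $K(Re,y)\to|y|+e\cdot y$, dominated convergence yields
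\[\sum_kc_{jk}\,(1,e)\cdot w_k\geqslant\delta,\]
with $w_k\in F_k$ defined by (\ref{w}). Each $v_j$ is a nonnegative combination of such vectors $(1,e)$, and some $v_j$ is nonzero. Hence $\sum c_{jk}v_j\cdot w_k>0$, contrary to (\ref{Lag}). Theorem~\ref{th-gen} is proved.\qed

\subsection{Proof of Theorem~\ref{th-cond}} All entries of $C_J$ equal $1$, so $C_J$ is positive semidefinite and strictly copositive. Also $b_j=a^+-a^-$ for $j\in J$, and (\ref{B}) is equivalent to $a^-\leqslant a^+$. For $\alpha\leqslant n+2$ the criterion thus follows from Theorem~\ref{th-gen} and the observation after (\ref{two}).

Unsolvable data with oppositely charged plates disjoint are given in Sections~\ref{s-b} and~\ref{s-sing} if $a^->a^+$. If $a^-=a^+$ and $\alpha>n+1$, take all positive plates equal to $\{0\}$ and all negative plates equal to the set $D^c$ of Theorem~\ref{th-ball}.

Let $\beta>2$. With $\nu:=\sum_{j\in J}\nu^j$ we have
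\[\Phi(\bnu)=2a^+\langle h,\nu\rangle-\iint|x-y|^\beta\,d\nu\,d\nu.\]
The map $P(x):=|x|^{\beta/2-1}x$ satisfies the well-known inequality $|x-y|^\beta\leqslant2^{\beta-2}|P(x)-P(y)|^2$. (For fixed $|x|$ and $|y|$, the left side is convex and the right side affine in $x\cdot y$. It therefore suffices to check collinear $x,y$, where the inequality is elementary.) Since $\iint|P(x)-P(y)|^2\,d\nu\,d\nu\leqslant2a^-\langle h,\nu\rangle$, we get
\[\Phi(\bnu)\geqslant\bigl(2a^+-2^{\beta-1}a^-\bigr)\langle h,\nu\rangle,\]
with equality for $\nu=\frac12a^-(\varepsilon_x+\varepsilon_{-x})$. Thus (\ref{Co}) holds if and only if $a^-<2^{2-\beta}a^+$.

If this inequality fails, take positive plates $\{0\}$ and unconstrained negative plates $\{|x|\geqslant1\}$, with the field $(1+|x|)^{-1}$ on the latter. Letting $|x|\to\infty$ in the equality case shows that the infimum of $G$ is either $-\infty$, or is $0$ and not attained.\qed

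\section{Examples}

\begin{example}
Let $D\ne\R^n$ be any domain, and let $A_1\subset D$ be a bounded Borel set of volume greater than $1$; its closure may meet $\partial D$ in any way. Put $A_2=D^c$, $\ba=(1,1)$, $f_1=f_2=0$ and $\xi^2=\infty$, and let $\xi^1$ be Lebesgue measure on $A_1$. By Theorem~\ref{th-cond}, the condenser problem is solvable for $n\leqslant\alpha\leqslant n+1$. It is also solvable for $\alpha<n$ if $D^c$ is not thin at infinity. The endpoint $\alpha=n+1$ includes the biharmonic kernel $-|x-y|$ in $\R^3$.
\end{example}

\begin{example}
The criteria (ii) and (iii) of Theorem~\ref{th-gen} are different. Let $J=\mathbb Z/5\mathbb Z$, and define $C_J$ by
\[\bd^TC_J\bd=\Bigl(\sum d_j\Bigr)^2-4\sum d_jd_{j+1}+\frac1{10}\sum d_j^2.\]
The first two terms make up Horn's form, which is copositive \cite{HN}. So $C_J$ is strictly copositive. Add one index $i\notin J$ with $c_{ij}=-\frac{11}{10}$ for $j\in J$ and $c_{ii}$ arbitrary, and let all masses equal $1$. Then $J_0=J$ and (\ref{B}) holds. The problem is therefore always solvable for $0<\alpha\leqslant n+\frac12$.

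However, the vectors $v_j=(1,\cos\frac{2\pi j}5,\sin\frac{2\pi j}5,0,\dots,0)\in\mathbb L$ give
\[\sum c_{jk}\,v_j\cdot v_k=5\Bigl(\frac{11}5-\sqrt5\Bigr)<0.\]
So for $\alpha=n+1$ there are data without a solution.
\end{example}

\end{document}
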